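# Crossover beta function of the one-dimensional tight-binding model for arbitrary weak onsite disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the band-center conductance of a chain with random hoppings when particle-hole symmetry is broken by weak, bounded onsite energies with an arbitrary distribution. That distribution defines a potential on a half-line, whose Weyl function gives the law of the log conductance throughout the crossover. We prove an error bound that is uniform in the length and in the onsite distribution. The beta function follows in closed form, and it determines the potential uniquely. The crossover curves therefore form an infinite-dimensional family, which two-parameter scaling cannot describe. For the power-law distribution with exponent $z$ previously treated by the strong-disorder renormalization group, the solution involves Airy functions, and the crossover length grows as $z^{2/3}$ instead of $z^2$. We also obtain optimal bounds on the nonuniversal constant in the beta function and on the variance of the log conductance.

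## I. Introduction

The scaling theory of localization describes a disordered wire through the beta function $\beta=d\ln g/d\ln L$ of its typical conductance [1,2]. Exponential localization gives $\beta\approx\ln g$. The center of the band of a chain with only hopping disorder is an exception. There, particle-hole symmetry makes $\ln g$ decrease as $-\sqrt L$, so that $\beta\approx\frac12\ln g$ [3,4]. The vicinity of this point is usually described by two-parameter scaling [5].

Javan Mard, Hoyos, Miranda and Dobrosavljević [6] asked what happens when weak onsite disorder breaks the symmetry. Using the strong-disorder renormalization group (SDRG), they found a crossover to $\beta=\ln g+\text{const}$, which they interpreted within two-parameter scaling. Their analytical treatment neglects the renormalization of the onsite energies, and they noted that the constant does not fit their numerical data well.

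Other work covers parts of the problem. The crossover driven by a nonzero energy has been studied in continuum models [7–9]. The Lyapunov exponent is known for a continuum model with dilute impurities [10], and for Lévy noise it has been reduced to a second-order differential equation [11]. On the lattice, its inverse-logarithmic behavior has been proved for positive transfer matrices [12] and for perturbations of "rotating" or "confined" type [13]. Onsite energies of random sign belong to neither type, a case that Ref. [13] leaves open. To our knowledge, the finite-length conductance has not been obtained for general onsite disorder.

Here we obtain its full distribution on the logarithmic scale. We first prove that $-\ln T$, where $T$ is the transmittance, equals twice the optimal weight of an Ising chain with random fields and random bonds, up to a controlled error. We then solve the continuum version of that chain at finite length, for every bond distribution. Two special cases of the Ising problem are known. For power-law distributions of weak bonds, the ground state of the infinite chain was analyzed in Refs. [14–16]. For equal bonds, the optimum is a version of the truncated variation of Brownian motion [17].

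Section II defines the model and states the main result. Section III introduces and solves the Ising chain. The beta function is discussed in Sec. IV, particular onsite distributions in Sec. V, and the Lyapunov exponent and fluctuations in Sec. VI. We conclude in Sec. VII. The appendices contain the technical parts of the proof.

## II. The model and the main result

We study zero-energy transport through

$$H=\sum_n\left[\varepsilon_nc_n^\dagger c_n+t_n\left(c_n^\dagger c_{n+1}+\text{h.c.}\right)\right],\tag{1}$$

for an even number $L$ of sites between clean leads. We make two assumptions.

1. The variables $\xi_n=\ln t_n$ are independent and identically distributed (i.i.d.). They have a bounded density, and $\langle e^{a|\xi|}\rangle<\infty$ for some $a>0$. We choose energy units so that $\langle\xi\rangle=0$, and write $\sigma^2=\langle\xi^2\rangle$ and $D=2\sigma^2$.
2. The $\varepsilon_n$ are i.i.d., independent of the hoppings, and satisfy $|\varepsilon_n|\le1$. We exclude the cases in which $|\varepsilon_n|$ is identically $0$ or identically $1$. No symmetry or smoothness is required.

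Constants $C$, including those implicit in $O(\cdot)$, depend only on the hopping distribution unless stated otherwise. We write $\|Y\|_m=\langle|Y|^m\rangle^{1/m}$.

The transfer matrix is

$$M=A_LB_{L-1}A_{L-1}\cdots B_1A_1,\qquad A_n=\begin{pmatrix}-\varepsilon_n&-1\\1&0\end{pmatrix},\quad B_n=\begin{pmatrix}1/t_n&0\\0&t_n\end{pmatrix}.\tag{2}$$

For leads and contacts with unit hopping,

$$T=\frac{4}{\|M\|^2+2},\qquad \|M\|^2=\sum_{ij}M_{ij}^2.\tag{3}$$

Another fixed lead hopping multiplies $M$ by fixed matrices and only changes the constants below. As in Ref. [6], we define $\ln g=\langle\ln[T/(1-T)]\rangle$.

The onsite disorder enters through $x_n=\ln(1/|\varepsilon_n|)$ and the nondecreasing function

$$V(r)=-\tfrac12\ln\mathrm{Prob}(x_n>r),\qquad r\ge0,\tag{4}$$

which may take the value $+\infty$. For $\lambda\ge0$ let

$$\Phi(\lambda)=\min_{u(0)=1}\int_0^\infty\left[Du'^2+(\lambda+V)u^2\right]dr.\tag{5}$$

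The minimizer $u_\lambda$ is the decaying solution of $Du''=(\lambda+V)u$, and $\Phi=-Du_\lambda'(0)$. Up to normalization, $\Phi$ is therefore the Weyl function of the half-line Dirichlet operator $K=-D\partial_r^2+V$. We set

$$\gamma=\Phi(0),\qquad\Gamma=D/\gamma,\qquad L^*=\Gamma^2/D,\qquad\ell=\min\{L,\Gamma^2\}.\tag{6}$$

The scale $\Gamma$ is within constant factors of the point where $r^2V(r)$ crosses $D$ (App. A). Hence $\Gamma\to\infty$ exactly when $\varepsilon_n\to0$ in probability. This is what we mean by weak onsite disorder.

**Theorem 1.** *There is a nonnegative random variable $X_L$, defined for real $L\ge0$, whose law is determined by*

$$\int_0^\infty e^{-\lambda L}\left\langle e^{-pX_L}\right\rangle dL=\frac1{\lambda+p\,\Phi(\lambda)},\qquad\lambda>0,\ p\ge0.\tag{7}$$

*If $\Gamma\ge30$, then for every even $L\ge2$ it can be defined on the same probability space as the chain so that, for every $m\ge1$,*

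$$\|\ln T+X_L\|_m\le C_m\left(1+\frac L{\Gamma^2}\right)\ln\ell,\qquad\|\ln(1-T)\|_m\le C_m.\tag{8}$$

*The constants $C_m$ do not depend on $L$ or on the onsite distribution.*

Equation (7) says that, if $L$ is drawn from an exponential distribution of rate $\lambda$, then $X_L$ is exponentially distributed with mean $\Phi(\lambda)/\lambda$. We prove Eq. (7) in the next section and Eq. (8) in App. B.

## III. The equivalent Ising chain

### A. The mapping

Label the two vector components on bond $n$ by $i=1,2$, and define the spin $s_n=(-1)^{n+i}$ and the field $h_n=(-1)^n\xi_n$. The matrix $B_n$ then contributes the factor $e^{s_nh_n}$. The off-diagonal entries of $A_n$ have modulus one and conserve the spin. The entry $-\varepsilon_n$ flips it, from $+$ to $-$ at even $n$ and from $-$ to $+$ at odd $n$.

For $N[a,b]=B_bA_b\cdots B_{a+1}A_{a+1}$, this gives

$$N[a,b]_{s_bs_a}=\sum_s\pm e^{E(s)},\qquad E(s)=\sum_{n=a+1}^bs_nh_n-\sum_{\text{flips}}x_n,\tag{9}$$

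where $s$ runs over the allowed configurations with the given end spins. A strong-disorder approximation keeps only the largest term. Justifying it requires control of cancellations, since the signs in Eq. (9) vary. This is done in App. B.

The continuum version is defined as follows. Let $W$ be a Brownian motion with $\langle W(\tau)^2\rangle=\sigma^2\tau$. Let $\Pi_\pm$ be independent Poisson processes of unit intensity, with points $(\tau,\omega)\in(0,\infty)^2$. A point has the cost

$$x=\inf\{r\ge0:V(r)\ge\omega\},$$

so that points of cost at most $r$ occur at rate $V(r)$ in each process.

A configuration $s(\tau)=\pm1$ has finitely many flips. It may leave the value $\pm$ only at a point of $\Pi_\pm$, whose cost it pays. We define

$$X_L=2\sup_s\left[\int_0^Ls\,dW-\sum_{\text{flips}}x\right].\tag{10}$$

The bound on the number of flips in App. B 2 shows that $X_L$ is continuous in $L$ and has locally bounded moments. Laplace transforms in $L$ can therefore be inverted pointwise.

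### B. Exact solution

First let $V$ be bounded. Denote by $Y_\pm(\tau)$ the best value of the bracket in Eq. (10) among configurations on $[0,\tau]$ that end with spin $\pm$. Initially $Y_\pm=0$. Between Poisson points, $dY_\pm=\pm dW$. At a point of $\Pi_\pm$,

$$Y_\mp\to\max\{Y_\mp,\,Y_\pm-x\}.$$

Put $r=|Y_+-Y_-|$, so that $X=Y_++Y_-+r$. The sum $Y_++Y_-$ is constant between points and never decreases. A point belonging to the leading spin leaves $X$ unchanged and replaces $r$ by $\min\{r,x\}$. The other points have no effect.

Consider the function

$$f=e^{-pX}\chi(r),\qquad\chi(r)=1+p\int_0^re^{pr'}u_\lambda(r')\,dr'.\tag{11}$$

Since $0<u_\lambda\le1$, we have $\chi\le e^{pr}$ and $0<f\le1$. The derivative of $e^{-pr}\chi(r)$ vanishes at $r=0$. Thus $f$ is twice continuously differentiable in $Y_+-Y_-$, and Itô's formula applies.

The generator $\mathcal G$ of the process satisfies $(\mathcal G-\lambda)f=e^{-pX}G(r)$, where

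$$G(r)=D(\partial_r-p)^2\chi-\int_0^rV(r')\chi'(r')\,dr'-\lambda\chi.\tag{12}$$

The integral is the jump term $\int_{[0,r]}[\chi(x)-\chi(r)]\,dV(x)$ after an integration by parts. The function $G$ is absolutely continuous, and

$$G'=pe^{pr}\left[Du_\lambda''-(\lambda+V)u_\lambda\right]=0.$$

From $\chi(0)=1$, $\chi'(0)=p$ and $\chi''(0)=p^2+pu_\lambda'(0)$ we find $G=-(\lambda+p\Phi)$. Consequently,

$$e^{-\lambda\tau}f(\tau)+(\lambda+p\Phi)\int_0^\tau e^{-\lambda\tau'-pX_{\tau'}}d\tau'$$

is a bounded martingale that starts at $1$. Averaging and letting $\tau\to\infty$ gives Eq. (7).

For general $V$, keep only the points with $\omega\le J$, which replaces $V$ by $\min\{V,J\}$. As $J\to\infty$, the optimum increases to $X_L$, because each configuration uses finitely many points. The Weyl function increases to $\Phi$ (App. A). Equation (7) therefore holds for every $V$.

## IV. The beta function

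### A. Closed form

By Eq. (7), the mean $F(L)=\langle X_L\rangle$ has Laplace transform $\Phi(\lambda)/\lambda^2$. Write $u=u_{\lambda=0}$, and let $(\cdot,\cdot)$ be the scalar product on the half-line. Inverting with Eq. (A3) gives

$$F(L)=\gamma L+c-\delta(L),\qquad\delta(L)=\left(u,e^{-LK}u\right),\qquad c=\int_0^\infty u^2\,dr.\tag{13}$$

In particular $F\ge\gamma L$. The configurations without flips give $F\ge2\langle|W(L)|\rangle=2\sqrt{DL/\pi}$. Combining these two bounds with Eq. (8), we obtain

$$\ln g=-F(L)\left[1+O\left(\ell^{-1/2}\ln\ell\right)\right].\tag{14}$$

The relative error thus vanishes as $L$ and $\Gamma$ grow, whatever their ratio and whatever the onsite distribution.

On the lattice, we define the beta function from the quotient $[\ln g(\theta L)-\ln g(L)]/\ln\theta$, letting $\ell\to\infty$ first and then $\theta\downarrow1$. We show below that $F(\theta L)\ge\sqrt\theta F(L)$. For fixed $\theta$, this quotient therefore has the same relative accuracy as Eq. (14). In the rest of this section and in Sec. V, $\ln g$ and $\beta$ denote the resulting scaling forms

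$$\ln g=-F(L),\qquad\beta=-\gamma L-L\left(u,Ke^{-LK}u\right).\tag{15}$$

### B. Universal bounds

For every onsite distribution,

$$\tfrac12\le\beta/\ln g\le1.\tag{16}$$

The upper bound holds because $F$ is concave, by Eq. (13), and $F(0)=0$.

For the lower bound, let $\theta\ge1$. By Brownian scaling, $X_{\theta L}/\sqrt\theta$ has the law of $X_L$ for the potential $\theta V(\sqrt\theta\,r)$, which is at least $V(r)$. Raising the potential lowers all the costs and so increases $X_L$. Hence $F(\theta L)\ge\sqrt\theta F(L)$, which gives $LF'\ge F/2$.

Both bounds are approached. Since $V$ is bounded near the origin, $\Phi\sim\sqrt{D\lambda}$ as $\lambda\to\infty$. The Tauberian theorem for monotone functions [18] then gives $F'\sim\sqrt{D/(\pi L)}$ as $L\to0$, so that $\beta/\ln g\to\frac12$.

At large $L$ we use $K\ge1/L^*$, proved in App. A. Since $\beta-\ln g=c-(u,(1+LK)e^{-LK}u)$, we have

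$$0\le\ln g+c-\beta\le c\left(1+\frac L{L^*}\right)e^{-L/L^*},\qquad\frac\Gamma3\le c\le\frac\Gamma2.\tag{17}$$

The bounds on $c$ follow from Eq. (A1). Thus $L^*$ is the crossover length, and $c$ is the nonuniversal constant of Ref. [6].

### C. Failure of finite-parameter scaling

**Theorem 2.** *Two chains have the same curve $\beta(\ln g)$, as given by Eq. (15), if and only if they have the same function $V/D$.*

*Proof.* By Eq. (5), $F$ depends only on $DL$ and $V/D$. This proves sufficiency and allows us to set $D=1$.

The function $F$ increases strictly from $0$ to $\infty$. Equal curves thus give $F_1(L)=F_2(\theta L)$ for some $\theta>0$, by integration of $d\ln L=-dF/\beta$. The common behavior $F\sim2\sqrt{L/\pi}$ at small $L$ forces $\theta=1$. Hence $\Phi_1=\Phi_2$ for $\lambda>0$, and off the negative axis by analytic continuation.

The local Borg–Marchenko theorem [19] states that half-line Schrödinger operators with equal Weyl functions have potentials that agree almost everywhere on any interval $[0,r]$ on which both are integrable. By right continuity, $V_1=V_2$ wherever both are finite.

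Suppose that $V_1$ became infinite strictly before $V_2$. The minimizer for $V_1$ would then have the same energy for $V_2$. It would not be the unique minimizer for $V_2$, which is positive wherever $V_2$ is finite nearby. This would give $\Phi_2<\Phi_1$, a contradiction. ∎

All these curves occur at arbitrarily weak disorder. Let $v\ge0$ be any nondecreasing, right-continuous profile that is finite near $0$ and not identically zero. Through Eq. (4), $V(r)=R^{-2}v(r/R)$ defines an onsite distribution for each $R>0$. Its mean function is $RF_v(L/R^2)$. By Theorem 1, the lattice quantity $R^{-1}\ln g$ converges to $-F_v(\tau)$ when $R\to\infty$ and $L/R^2\to\tau$.

For a fixed hopping distribution, the limiting curves in the plane $(\ln g/\Gamma,\beta/\Gamma)$ therefore correspond one-to-one to the profiles normalized by $\Gamma=1$. Step profiles alone supply continuous families of distinct curves of every finite dimension. Two-parameter scaling, in the variables $L/L^*$ and $\Gamma$, holds once the profile is fixed. No finite set of continuous parameters covers all profiles.

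## V. Particular onsite distributions

### A. Distributions of fixed shape

Multiplying all onsite energies by $\varepsilon_0=e^{-\Gamma_\varepsilon}\le1$ shifts the potential to the right by $\Gamma_\varepsilon$. Let a tilde refer to the unshifted potential, and put $\mu=\sqrt{\lambda/D}$. Solving the free equation on $[0,\Gamma_\varepsilon]$ gives

$$\Phi=D\mu\,\frac{D\mu\tanh\mu\Gamma_\varepsilon+\tilde\Phi}{D\mu+\tilde\Phi\tanh\mu\Gamma_\varepsilon},\qquad\Gamma=\Gamma_\varepsilon+\tilde\Gamma.\tag{18}$$

At $\varepsilon_0=0$ we get $\Phi=\sqrt{D\lambda}$ and $X_L=2|W(L)|$, the particle-hole symmetric result [4,6].

For $\varepsilon_0\to0$ at fixed shape, the relevant values of $\mu$ are of order $1/\Gamma$, and $\tilde\Phi\gg D\mu$. Then $\Phi\approx D\mu\coth\mu\Gamma$. This is the hard-wall potential, with equal flip costs as in Ref. [17], and it has $c=\Gamma/3$. All distributions of fixed shape share this one profile, which explains the success of two-parameter scaling for them.

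### B. Power-law distributions

Reference [6] uses hoppings with density proportional to $t^{1/u_0-1}$ below a cutoff, so that $\sigma=u_0$. Its onsite energies satisfy $\mathrm{Prob}(|\varepsilon|<y)=(y/\varepsilon_0)^{1/z}$ for $y\le\varepsilon_0$. Our choice of units shifts its $\Gamma_\varepsilon$ by the constant $u_0$.

The potential is exactly linear, $V=(r-\Gamma_\varepsilon)_+/(2z)$. Equation (18) therefore holds with

$$\tilde\Phi=-\frac Dw\,\frac{\mathrm{Ai}'(\mu^2w^2)}{\mathrm{Ai}(\mu^2w^2)},\qquad w=\left(4u_0^2z\right)^{1/3}.\tag{19}$$

Let $\alpha=\mathrm{Ai}(0)/|\mathrm{Ai}'(0)|\approx1.372$. The function $u$ is linear on $[0,\Gamma_\varepsilon]$, and $\int_0^\infty\mathrm{Ai}^2=\mathrm{Ai}'(0)^2$. It follows that

$$\Gamma=\Gamma_\varepsilon+\alpha w,\qquad L^*=\frac{\Gamma^2}{2u_0^2},\qquad c=\frac\Gamma3+\left(1-\frac{\alpha^3}3\right)\frac{w^3}{\Gamma^2}.\tag{20}$$

For $\Gamma_\varepsilon=0$, the eigenvalues of $K$ are $a_nD/w^2$, where $-a_n$ are the zeros of $\mathrm{Ai}$. The squared overlaps of $u$ with the eigenfunctions are $w/a_n^2$. Equation (13) then reads

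$$\ln g=-\frac{DL}{\alpha w}-w\sum_{n\ge1}\frac{1-e^{-a_nDL/w^2}}{a_n^2}.\tag{21}$$

The approximate SDRG flow of Ref. [6] gives $L^*\approx(\max\{z,\Gamma_\varepsilon\}/u_0)^2$, and a constant close to $2\Gamma_\varepsilon$ when $z\ll\Gamma_\varepsilon$. Equation (20) corrects this in three ways:

- At fixed $z$ and small $\varepsilon_0$, the constant is asymptotic to $\Gamma_\varepsilon/3$, which is six times smaller.
- The exponent $z$ matters at leading order only when $z\gtrsim\Gamma_\varepsilon^3/u_0^2$, instead of $z\gtrsim\Gamma_\varepsilon$.
- At large $z$, the crossover length grows as $z^{2/3}$ instead of $z^2$.

The new exponent has a simple origin. A segment of length $r^2/D$ can use its cheapest site, whose cost exceeds $\Gamma_\varepsilon$ by about $zD/r^2$. Equating this excess to $r$ gives $r\sim w$. This is the weak-bond argument of Ref. [14]. A flow that leaves the onsite energies unrenormalized misses this selection.

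### C. Dilute impurities

Let $|\varepsilon|=1$ with probability $\rho$, and $|\varepsilon|=e^{-\Gamma_\varepsilon}$ otherwise. The potential equals $v_0=-\frac12\ln(1-\rho)$ up to a wall at $\Gamma_\varepsilon$, so that

$$\Phi=\sqrt{D(\lambda+v_0)}\,\coth\left(\Gamma_\varepsilon\sqrt{(\lambda+v_0)/D}\right).\tag{22}$$

With the impurities alone ($\Gamma_\varepsilon=\infty$), we have $\Gamma=\sqrt{D/v_0}\approx2\sigma/\sqrt\rho$ and $c=\Gamma/2$. Laplace inversion gives

$$\ln g=-\Gamma\left[\left(y+\tfrac12\right)\operatorname{erf}\sqrt y+\sqrt{y/\pi}\,e^{-y}\right],\qquad y=L/L^*.\tag{23}$$

Together with the hard wall, this shows that both bounds on $c$ in Eq. (17) are optimal.

## VI. The Lyapunov exponent

Following Ref. [6], we define the Lyapunov exponent from the transmittance. Letting $L\to\infty$ in Eqs. (8) and (13) gives

$$\lim_{L\to\infty}\frac{-\langle\ln T\rangle}L=\frac{2\sigma^2}\Gamma+O\left(\frac{\ln\Gamma}{\Gamma^2}\right),\tag{24}$$

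uniformly in the onsite distribution.

For distributions of fixed shape, this is the inverse-logarithmic law, now proved for onsite energies of arbitrary sign. Reference [12] is more precise for positive matrices, and Ref. [13] needs no density for the hoppings. For dilute impurities, Eq. (24) reproduces the $\sqrt\rho$ dependence of Ref. [10].

The fluctuations are fixed by the mean. By Eq. (7), $\langle X_L^n\rangle$ has Laplace transform $n!\,\Phi^n/\lambda^{n+1}$. Hence

$$\langle X_L^n\rangle=n\int_0^LF'(L-\tau)\,\langle X_\tau^{n-1}\rangle\,d\tau.\tag{25}$$

This recursion has the same form for every onsite distribution.

Inserting Eq. (13) for $n=2$, we find

$$\langle X_L^2\rangle=\gamma^2L^2+4\gamma cL-4\gamma\int_0^L\delta(\tau)\,d\tau+O(c^2),$$

while $F^2=\gamma^2L^2+2\gamma cL-2\gamma L\delta(L)+O(c^2)$. Since $\delta(L)\le ce^{-L/L^*}$ and $\gamma L^*=\Gamma$, it follows that

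$$\operatorname{Var}X_L=2\gamma cL+O(\Gamma^2),\qquad\tfrac43\sigma^2\le2\gamma c\le2\sigma^2.\tag{26}$$

By Eq. (8) with $m=2$, the lattice chain satisfies $\operatorname{Var}\ln T\sim2\gamma cL$ whenever $\Gamma^2\ll L\ll\Gamma^4/\ln^2\Gamma$.

Single-parameter scaling predicts $\operatorname{Var}\ln T/|\langle\ln T\rangle|=2$ [2]. Here the ratio is $2c$, that is, twice the constant in the beta function. The lower bound in Eq. (26) is attained by the hard wall and agrees with the low-energy variance found in Ref. [9]. The upper bound is attained by dilute impurities.

## VII. Conclusions and discussion

We have expressed the crossover away from the particle-hole symmetric point through the Weyl function of one half-line operator. It gives the distribution of $\ln T$, the beta function, its nonuniversal constant and the crossover length. Theorem 1 shows that the strong-disorder approximation is asymptotically exact when hoppings and onsite energies are optimized together. Theorem 2 shows that the crossover retains the whole profile of the logarithms of the onsite energies.

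The results concern $|\ln g|\gg1$ at a fixed hopping distribution. They do not describe the Ohmic regime, or the band-center anomaly of a chain with uniform hoppings. The lattice variance is established only in the window stated after Eq. (26). The density assumption on the hoppings is used only in App. B 1, and we do not know whether it can be removed.

## Appendix A: Properties of the Weyl function

Let $r_{\max}=\sup\{r:V(r)<\infty\}$, and let $Q_\lambda$ be the bilinear form in Eq. (5). Functions of finite energy vanish beyond $r_{\max}$. Since $V$ is nondecreasing and not identically zero, $Q_\lambda$ is coercive for $\lambda\ge0$, and the minimizer is unique.

The minimizer is positive on $[0,r_{\max})$, nonincreasing and convex. It satisfies $Q_\lambda(u_\lambda,f)=\Phi(\lambda)f(0)$ for every $f$ of finite energy. This implies $\Phi=-Du_\lambda'(0)$.

**Bounds on $u$.** After normalization, the restriction of $u$ to $[r,\infty)$ is the minimizer for the potential $V(r+\cdot)\ge V$. Therefore $-u'/u\ge1/\Gamma$. Together with convexity and $u'(0)=-1/\Gamma$, this gives

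$$(1-r/\Gamma)_+\le u(r)\le e^{-r/\Gamma}.\tag{A1}$$

Consequently $D/\Gamma\ge V(\Gamma/2)\int_{\Gamma/2}^\Gamma(1-r/\Gamma)^2dr$, that is,

$$V(\Gamma/2)\le24D/\Gamma^2.\tag{A2}$$

Conversely, the trial function $(1-r/R)_+$ gives $\gamma\le D/R+RV(R)/3$. With $r_*=\sup\{r:r^2V(r)\le D\}$, these two inequalities yield $\frac34r_*\le\Gamma\le5r_*$.

**The spectral gap.** Let $f=u\phi$ vanish at $0$ and have compact support in $[0,r_{\max})$. Then $Q_0(f,f)=D\int u^2\phi'^2$. Since $-(u^2)'\ge2u^2/\Gamma$, an integration by parts gives

$$\int u^2\phi^2\le\Gamma\int u^2\phi\phi'.$$

By the Cauchy–Schwarz inequality, $\int f^2\le\Gamma^2\int u^2\phi'^2$. Such functions are dense in the form domain, so $K\ge D/\Gamma^2=1/L^*$.

**The resolvent formula.** Subtracting $Q_0(u,u_\lambda)=\gamma$ from $Q_\lambda(u_\lambda,u)=\Phi(\lambda)$ gives $\Phi=\gamma+\lambda(u,u_\lambda)$. The difference $u_\lambda-u$ vanishes at $0$ and solves $(K+\lambda)(u_\lambda-u)=-\lambda u$. Hence

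$$\frac{\Phi(\lambda)}{\lambda^2}=\frac\gamma{\lambda^2}+\frac c\lambda-\left(u,(K+\lambda)^{-1}u\right).\tag{A3}$$

**Truncation.** Let $\Phi_J\le\Phi$ correspond to $\min\{V,J\}$, with $\lambda>0$. The minimizers are bounded in $H^1$, so a subsequence converges weakly and locally uniformly. By lower semicontinuity and Fatou's lemma, the limit is admissible in Eq. (5) and has energy at most $\lim_J\Phi_J$. Thus $\Phi_J\uparrow\Phi$.

## Appendix B: Proof of the error bound

### 1. Cancellations

Let $\zeta=\pm\xi_n$, and let $P_\pm$ be real variables independent of $\zeta$. Define the loss

$$\Delta=\ln^+\frac{\max\{|P_+|e^{\zeta},\,|P_-|e^{-\zeta}\}}{|P_+e^{\zeta}+P_-e^{-\zeta}|},$$

with $\Delta=0$ if $P_+=P_-=0$.

For $y\ge1$, the event $\Delta>y$ requires $P_+P_-<0$ and $\big|2\zeta-\ln|P_-/P_+|\big|\le2e^{-y}$. Because the density of $\zeta$ is bounded,

$$\mathrm{Prob}(\Delta>y)\le Ce^{-y}.\tag{B1}$$

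For $a<j<b$, each entry of $N[a,b]=N[j,b]N[a,j]$ has this form with $\zeta=h_j$. Therefore, for either value of $s_j$,

$$\left|N[a,b]_{s_bs_a}\right|\ge e^{-\Delta}\left|N[j,b]_{s_bs_j}\right|\left|N[a,j]_{s_js_a}\right|.\tag{B2}$$

We call this a cut at $j$.

The same estimate controls $1-T$. Write $M=A_LB_{L-1}P$, $t=t_{L-1}$ and $\varepsilon=\varepsilon_L$. Since $\det M=1$,

$$\|M\|^2-2=\left[\frac{\varepsilon P_{11}+P_{12}}t+tP_{21}\right]^2+\left[\frac{P_{11}-\varepsilon P_{12}}t-tP_{22}\right]^2.$$

The squares of the four terms inside the brackets add up to at least $\|B_{L-1}P\|^2\ge\|M\|^2/3$. Let $\Delta$ be the larger of the losses of the two brackets. Then $\|M\|^2-2\ge e^{-2\Delta}\|M\|^2/12$. Using $\|M\|^2\ge2$ in Eq. (3), we get $1-T\ge e^{-2\Delta}/24$. With Eq. (B1), this proves the second bound in Eq. (8).

### 2. The coupling and the number of flips

Add an independent auxiliary hopping $t_L$, so that $N[0,L]=B_LM$. Divide $(0,L]$ into $q\le2(1+L/\Gamma^2)$ blocks, each of even length at most $\ell$. Divide the blocks into cells $(2j-2,2j]$.

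In cell $j$, take $x_{2j-1}$ to be the lowest cost in $\Pi_-$ and $x_{2j}$ the lowest cost in $\Pi_+$. These variables are independent, and $\mathrm{Prob}(x_n>r)=e^{-2V(r)}$, as Eq. (4) requires. The signs of the $\varepsilon_n$ are drawn from their conditional law.

Within a block $(a,b]$, let $S_n=\sum_{a<i\le n}h_i$, and measure $W$ from the start of the block. The increments of $S$ over cells are i.i.d., with mean zero, variance $2\sigma^2$ and an exponential moment. The Komlós–Major–Tusnády theorem [20] provides a coupling with

$$\mathrm{Prob}\Big(\max_j|S_{2j}-W(2j)|>C\ln\ell+y\Big)\le Ce^{-y/C}.$$

We use it independently in each block, and independently of $\Pi_\pm$.

For a given block, let $\Lambda$ be the largest of the following quantities:

- $1+\ln\ell$;
- $|S_n-W(\tau)|$, for $n$ and $\tau$ in the same closed cell;
- the losses of all cuts of all subintervals of the block, for all end spins.

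There are at most $4\ell^3$ such losses. The variations of $S$ and $W$ within a cell have exponential tails. A union bound gives $\mathrm{Prob}(\Lambda>y)\le C\ell^Ce^{-y/C}$, and so

$$\|\Lambda\|_m\le C_m\ln\ell.\tag{B3}$$

Next we count flips. Call a point or site *cheap* if its cost is at most $\Gamma/2$. Let $n_0$ be the number of cheap Poisson points in the block, which also bounds the number of cheap sites. Let $n_S$ and $n_W$ be the largest numbers of nonoverlapping intervals across which $S$ and $W$, respectively, change by at least $\Gamma/4$. Put

$$\kappa=1+2n_0+n_S+n_W.$$

By Eq. (A2), $n_0$ is a Poisson variable with mean at most $48D$.

To bound $n_S$, consider the successive times at which $S$ has moved by at least $\Gamma/8$ since the preceding such time. Each interval counted in $n_S$ contains one of these times. By Kolmogorov's inequality, each waiting time exceeds $\Gamma^2/(128\sigma^2)$ with conditional probability at least $1/2$. At most $128\sigma^2$ such long waits fit in a block. Thus $n_S$ is dominated by a negative binomial variable whose parameters depend only on $\sigma$. The same argument applies to $n_W$. Hence

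$$\|\kappa\|_m\le C_m.\tag{B4}$$

Now fix the two end spins of the block. Deleting two consecutive flips gives another allowed configuration with the same end spins.

In the continuum, if neither flip is cheap and $W$ changes by less than $\Gamma/4$ between them, the deletion increases the weight. We may therefore restrict the supremum to configurations with no such pair. At most $2n_0$ consecutive pairs involve a cheap flip, so these configurations have at most $\kappa$ flips.

On the lattice, let $s^*$ maximize $E(s)+k(s)\ln\ell$, where $k(s)$ is the number of flips. Between two consecutive flips of $s^*$ that are not cheap, optimality forces $S$ to change by at least $\Gamma/2-\ln\ell$. For $\Gamma\ge30$ this is at least $\Gamma/4$. Hence $k^*=k(s^*)\le\kappa$ as well.

### 3. One block

Let $N$ be the entry of the block matrix with the chosen end spins. Let $\mathcal X$ be the continuum supremum of the bracket in Eq. (10), on this block and with these end spins. If no configuration of finite cost connects the end spins, then $N=0$ and $\mathcal X=-\infty$. Assume otherwise.

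*Upper bound on $N$.* There are at most $\ell^k/k!$ lattice configurations with $k$ flips. Each has $E\le E(s^*)+(k^*-k)\ln\ell$. Summing in Eq. (9) gives

$$\ln|N|\le E(s^*)+k^*\ln\ell+1.\tag{B5}$$

*Lower bound on $N$.* Cut on both sides of every flip of $s^*$, using Eq. (B2) with the spins of $s^*$. This takes at most $2k^*$ cuts. It leaves single flip sites, whose entries have modulus exactly $e^E$, and at most $k^*+1$ stretches without flips.

Let $e^{E_0}$ be the weight of $s^*$ on one such stretch. Any other configuration on the stretch with the same end spins has an even number $k\ge2$ of flips. By the optimality of $s^*$, its weight is at most $\ell^{-k}e^{E_0}$. Together these configurations contribute at most $(\cosh1-1)e^{E_0}$. The entry of the stretch thus has modulus at least $(2-\cosh1)e^{E_0}\ge e^{E_0-1}$. Therefore

$$\ln|N|\ge E(s^*)-2k^*\Lambda-(k^*+1).\tag{B6}$$

*Comparison with the continuum.* By summation by parts, the field term of a lattice configuration equals

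$$s_bS_b+2\sum_{\text{flips }n}s_{n-1}S_{n-1}.$$

The continuum field term has the same form, with $W$ evaluated at the flip positions.

Take a configuration with $k$ flips in either model. Delete consecutive pairs of flips that lie in the same cell, until each cell contains at most one flip. Each deletion changes the field term by at most $4\Lambda$ and does not raise the cost. Then move each remaining flip to the corresponding lattice site, or to the cheapest corresponding Poisson point of its cell. Each move changes the field term by at most $2\Lambda$ and does not raise the cost. The end term changes by at most $\Lambda$.

We obtain a configuration of the other model whose value is lower by at most $(2k+1)\Lambda$. Applying this in both directions, and using $\max E\le E(s^*)+k^*\ln\ell$, gives

$$E(s^*)-(2\kappa+1)\Lambda\le\mathcal X\le E(s^*)+\kappa\ln\ell+(2\kappa+1)\Lambda.$$

Combined with Eqs. (B5) and (B6), this yields

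$$e^{\mathcal X-7\kappa\Lambda}\le|N|\le e^{\mathcal X+7\kappa\Lambda}\tag{B7}$$

for all four choices of end spins.

### 4. Joining the blocks

Let the blocks end at $b_1<\dots<b_q=L$. By Eq. (10), $X_L/2$ is the maximum of $\sum_i\mathcal X_i$ over the spins at the block boundaries.

For an upper bound on the entries of $N[0,L]$, sum over these spins and use Eq. (B7). For a lower bound on the largest entry, choose the maximizing spins and cut $N[0,b_i]$ at $b_{i-1}$, successively for $i=q,\dots,2$. Let $\Delta_i$ be the largest loss of that cut over the end spins. We obtain

$$\left|\ln\max_{s,s'}\left|N[0,L]_{ss'}\right|-\frac{X_L}2\right|\le q\ln2+7\sum_{i=1}^q\kappa_i\Lambda_i+\sum_{i=2}^q\Delta_i.$$

By Eqs. (B1), (B3) and (B4) and the Minkowski and Cauchy–Schwarz inequalities, the right side has $m$-norm at most $C_mq\ln\ell$.

Finally, $\ln\|M\|$ differs from the logarithm of the largest entry of $N[0,L]$ by at most $|\xi_L|+\ln2$. Also, $\|M\|^2/4\le1/T\le\|M\|^2/2$. This proves the first bound in Eq. (8) and completes the proof of Theorem 1. ∎
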